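\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\z}{\bar z}
\newcommand{\tmap}{\mathfrak t}
\newcommand{\emap}{\mathfrak e}
\newcommand{\umap}{\mathfrak u}
\newcommand{\sa}{\mathtt a}
\newcommand{\sbb}{\mathtt b}

\title{Critical Ising-triangulations of the disk:\\ a short proof of the local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Turunen proved that critical Boltzmann Ising-triangulations with Dobrushin boundary
conditions converge locally when the two boundary arcs are sent to infinity in succession,
and they identified the infinite spin clusters of the limits. We give a shorter,
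self-contained proof, including the enumeration, in which every computation can be checked
by hand. The main step is a ratio limit lemma for boundary conditions that differ from
Dobrushin's in finitely many places. It removes the need to follow the interface over long
times. It also allows the two arcs to grow at any relative speed, as Chen and Turunen
conjectured.
\end{abstract}

\section{Introduction}

Since the work of Boulatov and Kazakov \cite{BK87}, the critical Ising model has been a basic
example of matter that changes the geometry of a random planar map. Chen and Turunen
\cite{CT20} constructed its half-plane version as a local limit of triangulations of
polygons. This paper gives a simpler proof of their theorem. We first fix the terminology.

\paragraph{Bicolored triangulations.}
Maps are planar and may have loops and multiple edges. A triangulation of a polygon has a
simple boundary, with a marked boundary vertex $\rho$ called the origin. The single edge
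counts as a triangulation of the $2$-gon. Let $w$ be a non-empty word in the letters
$\oplus,\ominus$. A \emph{bicolored triangulation with boundary word $w$} has a spin on each
internal face, and the letters of $w$ outside its boundary edges, counterclockwise from
$\rho$. Its weight is $\nu^{\#\text{monochromatic edges}}\,t^{\#\text{internal faces}}$, an
edge being monochromatic if its two sides have the same spin. The total weight $z_w(t)$ is
invariant under rotations of $w$. The rotations of $\oplus^p\ominus^q$ are the
\emph{Dobrushin words}. For them we write $z_{p,q}=z_{q,p}$, and we set $z_{0,0}=1$.
Throughout the paper,
\[
\nu=1+2\sqrt7,\qquad c=\frac1{\nu^2-1}=\frac1{4(7+\sqrt7)},\qquad t_c=\sqrt{10c^3},\qquad
u_c=\frac{3c^2}{t_c},\qquad \theta=\frac{t_c}{u_c}=\frac{10c}3 .
\]
We normalize the critical partition functions by $\z_w=u_c^{|w|}z_w(t_c)$.

Let $s=s(x)$ be the solution of $1-x=\frac13s^3(2+s)$ with $s(0)=1$, and let $r=s(y)$. Put
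$E(s)=1+s+s^2$, $R(s)=3E(s)+s^3$ and $\kappa=2+\sqrt7$.

\begin{theorem}[Enumeration]\label{thm:enum}
The series $\bar Z(x,y)=\sum_{p,q\ge0}\z_{p,q}x^py^q$ is algebraic and given by
\begin{equation}\label{eq:Zcrit}
10\bar Z=R(s)\big(s^3+\kappa(1-s)\big)+R(r)\big(r^3+\kappa(1-r)\big)
-\frac{R(s)R(r)(s+r-sr)}{E(s)E(r)+s^3+r^3-1}.
\end{equation}
Let $A(x)=\sum_{p\ge0} a_px^p=\frac1{10}(\frac32)^{7/3}(4+2s+3s^2)/E(s)^2$ and
$b=-\frac{27}{20}(\frac32)^{2/3}$. All the $a_p$ are positive, and
$a_p=\frac b{\Gamma(-1/3)}p^{-4/3}+O(p^{-5/3})$. For fixed $p\ge0$ and $|x|\le1$, as
$q\to\infty$,
\begin{equation}\label{eq:asymp1}
\z_{p,q}\sim\frac{a_p}{\Gamma(-4/3)}\,q^{-7/3},\qquad
\sum_{j\ge0}\z_{j,q}x^j\sim\frac{A(x)}{\Gamma(-4/3)}\,q^{-7/3}.
\end{equation}
As $p,q\to\infty$ at any relative speed,
\begin{equation}\label{eq:asymp2}
\z_{p,q}\sim\frac{-b}{\Gamma(-4/3)^2}\int_0^\infty(p+a)^{-7/3}(q+a)^{-7/3}\,da .
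\end{equation}
\end{theorem}

\paragraph{Local limits and spin clusters.}
Let $\PP_w$ be the probability measure proportional to the weights at $t=t_c$. We write
$\PP_{p,q}$ when $w=\oplus^p\ominus^q$, and $\PP_{p,(q_1,q_2)}$ when
$w=\ominus^{q_1}\oplus^p\ominus^{q_2}$. The ball of radius $d$ consists of the internal faces
having a vertex at distance less than $d$ from $\rho$, with their spins and those of the
boundary edges it contains. Local convergence means convergence in law of every ball. A
\emph{triangulation of the half plane} is locally finite and one-ended, with an infinite
boundary. We draw it properly in the upper half plane.

Two faces of equal spin may be declared adjacent when they share an edge, or when they share
a vertex. This gives two kinds of spin clusters. As in \cite{CT20}, the boundary spins belong
to the clusters: we place an \emph{outer face} below each boundary edge, and consecutive outer
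faces share an edge. An \emph{interface} is a non-self-crossing path of non-monochromatic
edges.

\begin{theorem}[Local limits]\label{thm:main}
(1) There are laws $\PP_p$ $(p\ge0)$ and $\PP_\infty$ on bicolored triangulations of the half
plane such that, locally,
\[
\PP_{p,q}\xrightarrow[q\to\infty]{}\PP_p\xrightarrow[p\to\infty]{}\PP_\infty,\qquad
\PP_{p,q}\xrightarrow[p,q\to\infty]{}\PP_\infty,\qquad
\PP_{p,(q_1,q_2)}\xrightarrow[q_1,q_2\to\infty]{}\PP_0\ \text{ uniformly in }p.
\]
The next two statements hold for both kinds of clusters.

\noindent(2) $\PP_p$-almost surely, there is exactly one infinite cluster, and its spin is
$\ominus$.

\noindent(3) $\PP_\infty$-almost surely, there are exactly two infinite clusters: that of the
$\ominus$ half-line on the left of $\rho$, and that of the $\oplus$ half-line on its right.
The strip between the leftmost and rightmost interfaces from $\rho$ is made of finite
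edge-connected clusters, and it meets the boundary only within a finite interval.
\end{theorem}

These statements contain Theorems 1 and 4 of \cite{CT20}, whose variables are $u=u_cx$ and
$H=1-s$, and whose $a_p$ is our $u_c^{-p}a_p$. The joint limit $p,q\to\infty$ was conjectured
in \cite{CT20}. It was proved in \cite{CT23}, together with \eqref{eq:asymp2}, when $q/p$ stays
bounded away from $0$ and $\infty$. We are not aware of an earlier proof without that
restriction.

\paragraph{Related works.}
The proof in \cite{CT20} solves Tutte's equation with computer algebra and then works only
with Dobrushin words. This forces the exploration to follow the interface, which under
$\PP_\infty$ escapes without uncovering a neighborhood of $\rho$. The convergence
$\PP_p\to\PP_\infty$ therefore takes several further steps: large deviation estimates showing
that the perimeter process makes a single macroscopic jump, a scaling limit for the time of
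that jump, a limit theorem for the three pieces cut out at that time, and a gluing argument.
The later papers \cite{CT23,T20} follow the same scheme at the critical point.

We need none of these steps. Tutte's equation can be solved for a single boundary letter, so
an induction extends the ratio limits from Dobrushin words to their finite modifications.
One may then simply peel around the origin, and all the limits in Theorem~\ref{thm:main}(1)
follow at once. The scaling limits of the perimeter processes obtained in \cite{CT20} are
neither used nor reproved here.

Several ideas are borrowed. An induction on the boundary word was used for volume asymptotics
by Albenque, M\'enard and Schaeffer \cite{AMS21}. Building infinite maps by peeling goes back
to Angel \cite{A03,A05}. The peeling along the interface in Section~\ref{sec:clusters}, its
drift, and the estimate showing that a finite $\oplus$ arc gets swallowed come from
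\cite{CT20}. Double contour integrals were used for this model in \cite{CT23}. We verify our
formula for the generating function directly, but we found it from the solution of the
two-matrix model \cite[Chapter 8]{E16} (see \cite{AB25,BEL26} for combinatorial proofs),
converted to simple boundaries by Voiculescu's two-variable $R$-transform \cite{V16}. The
parameter $S$ below is the one used in \cite{CT20}, following \cite{BBM11}. The proofs
themselves invoke only textbook facts, chiefly Pringsheim's theorem, Hankel's formula
\cite{FS09} and the law of large numbers.

\paragraph{Outline.}
Section~\ref{sec:tutte} proves Theorem~\ref{thm:enum}. Section~\ref{sec:local} proves the local
convergence, and Section~\ref{sec:clusters} the statements on clusters.

\section{Tutte's equation and its solution}\label{sec:tutte}

\subsection{The equation for a general boundary word}

Take a triangulation with boundary word $\sa w$, other than the single edge, and remove the
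triangle adjacent to the edge labeled $\sa$. Let $\sbb$ be its spin. If its third vertex is
internal, what remains has boundary word $\sbb\sbb w$. Otherwise two triangulations remain,
with words $\sbb w_1$ and $\sbb w_2$, where $w=w_1w_2$ and the $w_i$ may be empty. Hence
\begin{equation}\label{eq:tutte}
\begin{aligned}z_{\oplus w}&=\nu T_\oplus(w)+T_\ominus(w),\\
z_{\ominus w}&=T_\oplus(w)+\nu T_\ominus(w),\end{aligned}
\qquad\text{where}\quad
T_\sbb(w)=\mathbf 1_{w=\sbb}+t\,z_{\sbb\sbb w}+t\sum_{w=w_1w_2}z_{\sbb w_1}z_{\sbb w_2}.
\end{equation}
This system is equivalent to the identity
\begin{equation}\label{eq:flip}
c\,(\nu z_{\ominus w}-z_{\oplus w})=T_\ominus(w)
\end{equation}
together with its image under the exchange of the two spins.

For $w=\oplus^p\ominus^q$ only Dobrushin words appear. Let $Z(u,v)=\sum z_{p,q}(t)u^pv^q$, and
put $\Delta_uZ=(Z-Z(0,v))/u$ and $\Delta_vZ=(Z-Z(u,0))/v$. Summing \eqref{eq:flip} against
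$u^pv^q$ gives
\begin{equation}\label{eq:func}
c\,(\nu\Delta_vZ-\Delta_uZ)=v+t\,\zeta(u)\,\Delta_vZ
+t\,\big(\Delta_vZ-\zeta(u)\big)\frac{Z(0,v)}v,
\qquad \zeta(u)=\Delta_vZ(u,0).
\end{equation}
Since \eqref{eq:tutte} determines the $z_{p,q}$ order by order in $t$, the series $Z$ is the only
symmetric solution of \eqref{eq:func} in $\mathbb R[[t,u,v]]$ with $Z(0,0)=1$.

\subsection{Rational parametrization}

For $S\in[3,\nu]$, let
\[
D=\frac{(\nu-S)(\nu+S-2)}{8S}=\frac{27+2S-S^2}{8S},\qquad \lambda=S^2+2D-1>0 .
\]
The product $D\lambda$ equals $0$ at $S=\nu$ and $10$ at $S=3$, and
\[
\frac{d(D\lambda)}{dS}=-\frac{3(S-3)^2(S+3)(2S^2+3S+9)}{16S^3}.
\]
Thus $t^2=c^3D\lambda$ defines $S$ as a function of $t$, analytic on $[0,t_c)$ and continuous
on $[0,t_c]$. Set
\begin{align*}
N(h)&=h(S-h), & P(h)&=\lambda-S(1+S)h+2Sh^2-h^3,\\
\xi(h)&=\frac Dh+\frac{\nu-S}2+N(h), & Q(h,k)&=P(h)+P(k)-\lambda+N(h)N(k)+(1-D)hk .
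\end{align*}
We abbreviate $N=N(h)$. Expanding, and using the definition of $D$ for the constant term, we
get
\begin{equation}\label{eq:curve}
\nu\xi(h)-\xi(h)^2-\xi(D/h)=(2D-1)h+SN-N^2=hP(h).
\end{equation}

\begin{proposition}\label{prop:param}
Let $0<t\le t_c$, and let $h(u)$, $k(v)$ be the power series without constant term such that
$tu=c^2hP(h)$ and $tv=c^2kP(k)$. Then all the $z_{p,q}(t)$ are finite, and
\begin{equation}\label{eq:Z}
Z(u,v)=\frac1{D\lambda}\left(hP(h)\xi(h)+kP(k)\xi(k)-\frac{P(h)P(k)(D-hk)}{Q(h,k)}\right).
\end{equation}
\end{proposition}

\begin{proof}
Call $\tilde Z$ the right-hand side. It is symmetric. Since $Q(h,0)=P(h)$, we have
$\tilde Z(0,0)=1$ and $\tilde Z(u,0)=\frac ctu\,\xi(h)$. Moreover
\[
\Delta_v\tilde Z=\tfrac ct\,\xi(k)-uM,\qquad \Delta_u\tilde Z=\tfrac ct\,\xi(h)-vM,
\qquad\text{where }M=\frac{D-hk}{c\,hk\,Q}.
\]
Substitute this into the first equation of \eqref{eq:func}, leaving $\zeta$ free for now. By
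\eqref{eq:curve} applied to $k$, the equation becomes
\[
M\big(cv+cu\,\xi(k)+u(t\zeta-c\nu)\big)=\tfrac{c^2}t\big(\xi(h)-\xi(D/k)\big).
\]
We have $\xi(h)-\xi(D/k)=\frac{D-hk}{hk}\,(k-N+Dh/k)$, so this is the same as
\begin{equation}\label{eq:check}
(k-N+Dh/k)\,Q-kP(k)-hP(h)\xi(k)=hP(h)\,(t\zeta/c-\nu).
\end{equation}
Write $Q=P(h)+Q_1k+(2S-N)k^2-k^3$, with $Q_1=SN+(1-D)h-S(1+S)$. On the left of
\eqref{eq:check}, the terms in $k^4$, $k^3$ and $k^{-1}$ cancel at sight. Using
$P(h)=\lambda-Sh-(S-h)N$, the coefficients of $k^2$ and of $k$ are found to be
\[
hP(h)-\big((2D-1)h+SN-N^2\big)\qquad\text{and}\qquad S\big((2D-1)h+SN-N^2\big)-ShP(h).
\]
Both vanish by \eqref{eq:curve}. The left side is therefore independent of $k$, and
\eqref{eq:check} holds with
\begin{equation}\label{eq:zeta}
\zeta(u)=\frac ct\Big(\frac{\nu-S}2+h+\frac{DQ_1}{P(h)}\Big).
\end{equation}
Multiplying the first equation of \eqref{eq:func} by $v$ and setting $v=0$ shows that this
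$\zeta$ equals $\Delta_v\tilde Z(u,0)$. So $\tilde Z$ solves \eqref{eq:func}.

Now $h$ and $k$ are power series in $tu$ and $tv$ with coefficients analytic in $S$, and
$Q(0,0)=\lambda$. Also $D$ and $\nu-S$ are $O(t^2)$. Hence $h\xi(h)$, $k\xi(k)$ and $D-hk$ are
divisible by $t^2=c^3D\lambda$. Each coefficient $[u^pv^q]\tilde Z$ is thus analytic on
$[0,t_c)$ and continuous on $[0,t_c]$. By uniqueness, its Taylor series at $0$ is $z_{p,q}(t)$.
A series with non-negative coefficients is singular at its radius of convergence (Pringsheim's
theorem), so this radius is at least $t_c$. The identity follows for $t<t_c$, and for $t=t_c$
by monotone convergence.
\end{proof}

At $t=t_c$ we have $S=3$, $D=1$ and $\lambda=10$. Put $u=u_cx$, $v=u_cy$, $h=1-s$ and $k=1-r$.
Then $N=3-E(s)$, $P(h)=R(s)$, $3x=(1-s)R(s)=3-s^3(2+s)$, $h\xi(h)=s^3+\kappa(1-s)$, and
\begin{equation}\label{eq:Q}
Q=E(s)E(r)+s^3+r^3-1=(s+r-sr)E(s)E(r)+s^3r^3=(s+r+r^2)E(s)+r^3 .
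\end{equation}
The last two forms follow from $(1-s)E(s)=1-s^3$. This proves \eqref{eq:Zcrit}. For later
use, we record from \eqref{eq:Z} and \eqref{eq:zeta} that
\begin{equation}\label{eq:FG}
F(x):=\sum_{p\ge0}\z_{p,0}x^{p-1}=\frac3{10}\Big(\kappa+\frac{s^3}{1-s}\Big),\qquad
G(x):=\sum_{p\ge0}\z_{p,1}x^p=\frac3{10}\Big(\sqrt7-2-\frac{s^3(1+s)}{R(s)}\Big).
\end{equation}

\begin{lemma}[Finite energy]\label{lem:energy}
All the $\z_w$ are finite. Changing, inserting or deleting one letter multiplies $\z_w$ by a
factor bounded above and below by positive absolute constants.
\end{lemma}

\begin{proof}
Changing a letter multiplies each weight by $\nu^{\pm1}$, which also gives finiteness. It
remains to double a letter. By \eqref{eq:tutte}, $\z_{\sa w}\ge\theta\z_{\sa\sa w}$ and
$\z_{\sa\sa w}\ge\theta\z_{\sa\sa}\z_{\sa w}$.
\end{proof}

\subsection{Extraction of the coefficients}

Let $\mathcal D$ be the closure of $\{x:|x|<3/2,\ x\ne1,\ |\arg(1-x)|<3\pi/5\}$. It contains
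the closed unit disk.

\begin{lemma}\label{lem:domain}
The function $s(x)$ is analytic on $\mathbb C\setminus[1,\infty)$. For $x,y\in\mathcal D$,
\[
|\arg s|\le\tfrac\pi5,\qquad s=\big(\tfrac32(1-x)\big)^{1/3}+O(|1-x|^{2/3}),\qquad
|E(s)|\ge1,\qquad |Q|\ge\tfrac1{30}(|s|+|r|).
\]
\end{lemma}

\begin{proof}
The critical values of the polynomial $\frac13s^3(2+s)$ are $0$ and $-9/16$, which gives the
analytic continuation. Along it, $3\arg s+\arg(2+s)=\arg(1-x)$. As long as
$\operatorname{Re}s>0$, the two terms on the left have the same sign, so
$|\arg s|\le\frac13|\arg(1-x)|$. By continuity this holds everywhere. The first three claims
follow, as well as $|s|^3\le\frac32|1-x|$. In particular $|s|^2\le\frac52$ on $\mathcal D$.
Next,
\[
\frac Q{sr}=1+s+r+sr+\frac sr+\frac rs+\frac{1+s^2}r+\frac{1+r^2}s .
\]
The first six terms have positive real part. The seventh has real part at least
$(\cos\frac\pi5-\frac52\cos\frac{2\pi}5)/|r|\ge1/(30|r|)$, and symmetrically for the last one.
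\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:enum}]
Write $\equiv$ for equality up to a function that is affine in $y$. Such a function does not
affect $\z_{p,q}$ for $q\ge2$. Let $m(s)=R(s)/E(s)=3+s^3/E(s)$. By \eqref{eq:Zcrit}, the second
form of $Q$ in \eqref{eq:Q}, and $(1-r)R(r)=3y$,
\[
10\bar Z\equiv r^3g(s,r),\qquad\text{where }
g(s,r)=R(r)-\frac{m(s)}{E(r)}+\frac{s^3m(s)m(r)}Q .
\]
Since $r^3\equiv-r^4/2$, we get $10\bar Z\equiv r^4B(s,r)$ with
$B=(g(s,r)-g(s,0))/r-g(s,0)/2$. The third form of $Q$ gives
\[
B=\frac32+3r+r^2+m(s)\Big(\frac12+\frac{1+r}{E(r)}-\frac{3s^2}{2E(s)}\Big)
-\frac{s^2m(s)}Q\Big(3+3r+\frac{3r^2}{E(s)}-\frac{sr^2}{E(r)}\Big).
\]
By Lemma~\ref{lem:domain}, $B$ is continuous on $\mathcal D^2$ and analytic inside. As
$Q=s+r+O(|s|^2+|r|^2)$, we have, uniformly on $\mathcal D^2$,
\begin{equation}\label{eq:B}
B(s,0)=\frac32\cdot\frac{4+2s+3s^2}{E(s)^2},\qquad
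B(s,r)-B(0,r)=-\frac{9s^2}{s+r}+O(|s|^2)=O(|s|).
\end{equation}

We extract an $n$-th coefficient by Cauchy's formula on the boundary of
$\mathcal D\setminus\{|1-x|<\frac1{4n}\}$. Writing $x=1-\sigma/n$, we have
$|x|^{-n-1}\le Ce^{-|\sigma|/C}$ on this contour, for an absolute constant $C$. This justifies
dominated convergence below. In the variable $\sigma$ the contour tends to a Hankel contour
around the negative axis, on which $\frac1{2\pi i}\int\sigma^ae^\sigma d\sigma=1/\Gamma(-a)$.

Extracting $[y^q]$ in this way gives
\[
q^{7/3}\sum_p\z_{p,q}x^p\ \longrightarrow\
\frac{(3/2)^{4/3}B(s,0)}{10\,\Gamma(-4/3)}=\frac{A(x)}{\Gamma(-4/3)},
\]
boundedly for $|x|\le1$. (The contour integral is continuous in $x$ and the $\z_{p,q}$ are
positive, so the series equals the integral on $|x|=1$ too.) The convergence therefore holds
coefficientwise. Also $A(x)\ne0$, because $\operatorname{Re}(4+2s+3s^2)>0$. On $\mathcal D$ we
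have $A(x)=A(1)+b(1-x)^{1/3}+O(|1-x|^{2/3})$, and the same contour gives the expansion of
$a_p$. In particular $a_p>0$ for large $p$, hence for all $p$ by Lemma~\ref{lem:energy}. This
proves \eqref{eq:asymp1}.

For \eqref{eq:asymp2}, symmetry and compactness let us assume that $p/q\to\eta\in[0,1]$. The
term $r^4B(0,r)$ does not contribute for $p\ge1$. So \eqref{eq:B} gives, with $x=1-\sigma/p$
and $y=1-\tau/q$,
\[
p^{4/3}q^{7/3}\z_{p,q}\ \longrightarrow\ \frac b{(2\pi i)^2}\iint
\frac{\sigma^{2/3}\tau^{4/3}}{\sigma^{1/3}+(\eta\tau)^{1/3}}\,e^{\sigma+\tau}\,d\sigma\,d\tau .
\]
The denominator has modulus at least $|\sigma|^{1/3}/2$ on the slit planes, so both contours
can be folded onto the negative axis. There the fraction equals
\[
\frac{\sigma^{4/3}\tau^{4/3}-\eta^{1/3}\sigma\tau^{5/3}+\eta^{2/3}\sigma^{2/3}\tau^2}
{\sigma+\eta\tau}.
\]
The second term has no jump in $\sigma$ and the third has none in $\tau$, so they contribute
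nothing. In the first, write $(\sigma+\eta\tau)^{-1}=-\int_0^\infty e^{a(\sigma+\eta\tau)}da$.
By Hankel's formula the limit is
$-b\,\Gamma(-4/3)^{-2}\int_0^\infty(1+a)^{-7/3}(1+\eta a)^{-7/3}da$, which is
\eqref{eq:asymp2}.
\end{proof}

\section{Local convergence}\label{sec:local}

This section uses Theorem~\ref{thm:enum} only through the following two facts.

\begin{corollary}\label{cor:inputs}
(i) $\z_{p,q+1}/\z_{p,q}\to1$ as $q\to\infty$, uniformly in $p\ge0$.

\noindent(ii) There is a constant $C$ such that, for every Dobrushin word $w$ and every
$K\ge1$,
\[
\sum_{w=w_1w_2,\ |w_1|,|w_2|>K}\z_{w_1}\z_{w_2}\ \le\ \frac CK\,\z_w .
\]
\end{corollary}

\begin{proof}
After passing to a subsequence, $p$ is constant or tends to infinity. So (i) follows from
\eqref{eq:asymp1} or from \eqref{eq:asymp2}. The same dichotomy shows that $\z_{p,q}$ lies
between two constant multiples of $(p+1)^{-4/3}(q+1)^{-4/3}(p+q+1)^{-1}$.

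In (ii), each $w_i$ is a Dobrushin word, say with $p_i$ letters $\oplus$ and $q_i$ letters
$\ominus$. Since $\frac{i+j+1}{(i+1)(j+1)}\le\frac2{(i\wedge j)+1}$, we get
\[
\frac{\z_{w_1}\z_{w_2}}{\z_w}\le\frac{C'}K\,\big((p_1\wedge p_2)+1\big)^{-4/3}
\big((q_1\wedge q_2)+1\big)^{-4/3}.
\]
The prefixes $w_1$ ending in $\oplus$ have distinct values of $p_1$, and those ending in
$\ominus$ have distinct values of $q_1$. The sum of these bounds is thus at most
$\frac{4C'}K\sum_{j\ge1}j^{-4/3}$.
\end{proof}

\subsection{Ratio limits for general boundary words}

A \emph{half-plane word of type $\varepsilon\in\{\oplus,\ominus\}$} is a labeling of the edges
of $\mathbb Z$ of the form $\omega=\ominus^\infty\alpha\,\varepsilon^\infty$, where $\alpha$ is
a finite word. We always take $\alpha$ to occupy an interval containing the origin. A
\emph{frame} is a sequence of words $(\varphi_n)$ of one of the forms
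\[
\varphi_n=\oplus^{p_n}\ominus^{q_n}\ \text{ with }p_n,q_n\to\infty
\qquad\text{or}\qquad
\varphi_n=\ominus^{q_n}\oplus^{p_n}\ominus^{q'_n}\ \text{ with }q_n,q'_n\to\infty .
\]
Its type is $\oplus$ in the first case. It is $\ominus$ in the second, where the $p_n\ge0$ are
arbitrary. If the frame and $\omega$ have the same type, the cyclic words $\alpha\varphi_n$
agree with $\omega$ on longer and longer intervals around $\alpha$.

\begin{lemma}[Ratio limits]\label{lem:ratio}
There is a positive, translation invariant function $H$ on half-plane words such that, for
every finite word $\alpha$ and every frame of type $\varepsilon$,
\[
\z_{\alpha\varphi_n}/\z_{\varphi_n}\ \longrightarrow\
H(\ominus^\infty\alpha\,\varepsilon^\infty).
\]
\end{lemma}

\begin{proof}
Changing the lengths of the first and last runs of a frame by fixed amounts gives a frame
$(\varphi'_n)$ of the same type, and $\z_{\varphi'_n}\sim\z_{\varphi_n}$ by
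Corollary~\ref{cor:inputs}(i). So it suffices to prove that the limit exists and depends only
on $\alpha$ and $\varepsilon$. It is then positive by Lemma~\ref{lem:energy}.

We use induction on the number of letters $\oplus$ in $\alpha$. If there is none, the limit
is $1$. Otherwise write $\alpha=\alpha_1{\oplus}\alpha_2$ and $w=\alpha_2\varphi_n\alpha_1$.
For large $n$, identity \eqref{eq:flip} reads
\begin{equation}\label{eq:induction}
\z_{\alpha\varphi_n}=\nu\,\z_{\ominus w}
-\frac\theta c\Big(\z_{\ominus\ominus w}+\sum_{w=w_1w_2}\z_{\ominus w_1}\z_{\ominus w_2}\Big).
\end{equation}
By Lemma~\ref{lem:energy} and Corollary~\ref{cor:inputs}(ii), for $K>2|\alpha|$ and either
spin $\sbb$,
\begin{equation}\label{eq:tail}
\sum_{w=w_1w_2,\ |w_1|,|w_2|>K}\z_{\sbb w_1}\z_{\sbb w_2}\ \le\ \frac{C_\alpha}K\,\z_{\varphi_n}.
\end{equation}
There remain boundedly many terms on the right of \eqref{eq:induction}. For large $n$, each is
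a constant independent of the frame times some $\z_{\alpha'\varphi'_n}$, where $\varphi'_n$ is
as above and $\alpha'$ has fewer letters $\oplus$ than $\alpha$. Divide by $\z_{\varphi_n}$,
let $n\to\infty$, and then let $K\to\infty$.
\end{proof}

\subsection{Peeling around the origin}

Start from the line $\mathbb Z$ labeled by a half-plane word $\omega$, and call it the
\emph{frontier}. A \emph{peeling step} at a frontier edge glues a triangle with a spin above
this edge. The third vertex is either new or on the frontier. In the latter case the step also
fills the finite polygon cut off by the triangle with a bicolored triangulation. The
\emph{weight} of the step is $\nu\theta$ if the peeled edge becomes monochromatic and $\theta$
otherwise. When there is a filling, of perimeter $\ell$, we multiply this by $u_c^\ell$ times
the weight of the filling.

A finite sequence of steps gives an \emph{explored map} $\emap$, whose weight $W(\emap)$ is the
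product of the weights of the steps. Its frontier is again a bi-infinite simple path. The spins
on the explored side of this path form a half-plane word $\omega_\emap$ of the same type as
$\omega$. We write $\emap\subset\tmap$ if peeling the same edges in a triangulation $\tmap$
reveals the same triangles and fillings. The rest of $\tmap$ is then the \emph{unexplored map}.

\begin{proposition}\label{prop:limit}
For each half-plane word $\omega=\ominus^\infty\alpha\,\varepsilon^\infty$, there is a law
$\PP_\omega$ on bicolored triangulations of the half plane with the following properties.

\noindent(i) For every frame of type $\varepsilon$, the law $\PP_{\alpha\varphi_n}$, with the
origin placed as in $\omega$, converges locally to $\PP_\omega$.

\noindent(ii) For every explored map, $\PP_\omega(\emap\subset\tmap)=W(\emap)H(\omega_\emap)/H(\omega)$.
Given this event, the unexplored map has law $\PP_{\omega_\emap}$, for any choice of origin on
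the frontier.

\noindent(iii) If $\omega$ and $\omega'$ differ in $j$ letters, then
$\PP_\omega\le\nu^{2j}\PP_{\omega'}$ once the boundary spins are forgotten.
\end{proposition}

\begin{proof}
An explored map involves only finitely many boundary edges, so it fits in the polygon
$\alpha\varphi_n$ for large $n$. The unexplored polygon then has a word $\alpha'\varphi'_n$,
with $\varphi'_n$ as in the proof of Lemma~\ref{lem:ratio} and
$\omega_\emap=\ominus^\infty\alpha'\varepsilon^\infty$. Weights are multiplicative. So given
$\emap\subset\tmap$, the unexplored map has law $\PP_{\alpha'\varphi'_n}$, and
\begin{equation}\label{eq:cylinder}
\PP_{\alpha\varphi_n}(\emap\subset\tmap)=W(\emap)\,\frac{\z_{\alpha'\varphi'_n}}{\z_{\alpha\varphi_n}}
\ \longrightarrow\ W(\emap)\,\frac{H(\omega_\emap)}{H(\omega)} .
\end{equation}
These limits sum to $1$ over the outcomes of one step at a given edge. To see this, enlarge
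$\alpha$ to contain that edge, divide \eqref{eq:tutte} by its left-hand side, and pass to the
limit using \eqref{eq:tail}. We can therefore run a random sequence of steps with these
transition probabilities. We always peel the edge on the left of the frontier vertex closest to
$\rho$ in the explored map, choosing the leftmost such vertex in case of a tie.

One outcome is the \emph{closing step}: a $\ominus$ triangle having as sides both frontier
edges at the chosen vertex, the filling being the single edge. It removes this vertex from the
frontier. By Lemma~\ref{lem:energy}, its probability is at least an absolute constant
$\delta>0$. While the frontier is at distance $d$ from $\rho$, the finite set of its vertices at
distance $d$ cannot gain an element, and at each step it loses one with probability at least
$\delta$. Hence the distance from $\rho$ to the frontier tends to infinity almost surely. The
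union of the explored maps is thus locally finite. It is one-ended, since each unexplored map
is connected and contains all but finitely many vertices. Let $\PP_\omega$ be its law.

Stop the construction when the frontier is at distance at least $d$ from $\rho$. The possible
outcomes $\emap$ form a countable family, each of them determines the ball of radius $d$, and
their limits in \eqref{eq:cylinder} sum to $1$. Any finitely many of them give disjoint events
in the polygon when $n$ is large. So for each possible ball, the $\liminf$ of its probability
under $\PP_{\alpha\varphi_n}$ is at least its probability under $\PP_\omega$. As the latter
probabilities sum to $1$, this proves (i).

The event $\emap\subset\tmap$ is determined by a ball of fixed radius, and on this event so is
each ball of the unexplored map. Thus (ii) follows from (i) and \eqref{eq:cylinder}. Finally,
changing $j$ boundary letters changes each weight and each partition function by a factor at
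most $\nu^j$. This gives (iii) for polygons, and it passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\PP_p$ and $\PP_\infty$ be the laws $\PP_\omega$ for
$\omega=\ominus^\infty|\,{\oplus^p}\ominus^\infty$ and $\omega=\ominus^\infty|\,\oplus^\infty$,
where the bar marks the origin. Apply Proposition~\ref{prop:limit}(i) to $\alpha=\oplus^p$ with
the frame $\ominus^q$, and to the empty word with the frames $\oplus^p\ominus^q$ and
$\ominus^{q_1}\oplus^p\ominus^{q_2}$. This gives all the limits except $\PP_p\to\PP_\infty$.
That one follows because the joint limit $p,q\to\infty$ and the inner limits $q\to\infty$ exist.
\end{proof}

Two further consequences will be useful. First, reflecting the map and exchanging the spins
turns $\PP_{p,q}$ into $\PP_{q,p}$, so this operation preserves $\PP_\infty$. Second, let
$\PP_\infty^{(j)}$ be $\PP_\infty$ with the origin moved $j$ edges to the left. Then
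$\PP_\infty^{(j)}=\lim_n\PP_{n,(j,n)}$, and therefore
\begin{equation}\label{eq:shift}
\PP_\infty^{(j)}\xrightarrow[j\to\infty]{}\PP_0 .
\end{equation}

\section{Interfaces and infinite spin clusters}\label{sec:clusters}

An \emph{arch} is a finite simple path of faces, consecutive ones sharing an edge, whose two
ends (the \emph{feet}) are outer faces and whose other faces are internal. It \emph{spans} a
boundary interval if its feet lie on either side of that interval. When the boundary word has
type $\varepsilon$, we call an arch \emph{good} if its spins read
$\ominus\cdots\ominus\,\varepsilon\cdots\varepsilon$ from left to right.

\begin{proposition}\label{prop:arch}
Under $\PP_0$ and under $\PP_\infty$, almost surely every finite boundary interval is spanned by
a good arch.
\end{proposition}

\paragraph{Peeling along the interface.}
Suppose that the frontier word is $\ominus^\infty\oplus^{\ell_n}\ominus^\infty$, with
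$0\le\ell_n\le\infty$, and that the $\oplus$ run starts at a marked vertex $\rho_n$. Peel the
edge on the left of $\rho_n$. The sides of the new triangle that remain on the frontier form a
path. Let $\rho_{n+1}$ be its right end if the triangle has spin $\ominus$, and its left end
otherwise. The new frontier word has the same form. In what follows, ``revealed triangle''
excludes the faces of the fillings. By induction:
\begin{quote}
$(*)$ Each frontier edge on the left of $\rho_n$ is a boundary edge on the left of $\rho_0$, or
a side of a revealed $\ominus$ triangle. Each frontier edge on the right of $\rho_n$ is a
boundary edge on the right of $\rho_0$, or a side of a revealed $\oplus$ triangle.
\end{quote}
In particular, every revealed $\ominus$ triangle is joined to an outer face on the left of
$\rho_0$ by an edge-connected path of $\ominus$ triangles.

\begin{proof}[Proof of Proposition~\ref{prop:arch} for $\PP_0$]
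Fix an interval $I$. By Proposition~\ref{prop:limit}(iii), we may change the boundary spins on
$I$ to $\oplus$. Peel along the interface from the left end of $I$. We have
$H(\ominus^\infty\oplus^\ell\ominus^\infty)=a_\ell/a_0$. So given $\ell_n=\ell$, the next step
reveals a $\ominus$ triangle whose third vertex is the right end of the $\oplus$ run with
probability
\[
\nu\theta\,\z_{\ell,1}\,a_0/a_\ell\ \ge\ \delta'/(\ell+1),
\]
for some constant $\delta'>0$, by Theorem~\ref{thm:enum}. In that case $\ell_{n+1}=0$, and by
$(*)$ the frontier edge on the right of $\rho_{n+1}$ is a boundary edge beyond $I$. With
probability at least $\delta$ a closing step follows, and it completes a $\ominus$ arch spanning
$I$. Since $\ell_n\le|I|+2n$, the probability that this happens for no even $n$ is at most
$\prod_{j\ge0}\big(1-\frac{\delta\delta'}{|I|+4j+1}\big)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arch} for $\PP_\infty$]
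\emph{The drift.} Peel along the interface from $\rho$. The frontier word is always
$\ominus^\infty\oplus^\infty$, so the steps are i.i.d. Let $X_n$ and $Y_n$ be the net changes in
the numbers of $\oplus$ and $\ominus$ frontier edges. Proposition~\ref{prop:limit}(ii) gives the
following probabilities and values of $(X_1,Y_1)$, where $j\ge0$.
\[
\begin{array}{l|ll|ll}
\text{third vertex}&\multicolumn{2}{c|}{\text{spin }\oplus}&\multicolumn{2}{c}{\text{spin }\ominus}\\ \hline
\text{new}&\theta&(2,-1)&\nu\theta&(0,1)\\
j\text{ edges to the left}&\theta\z_{1,j}&(1,-j-1)&\nu\theta\z_{0,j+1}&(0,-j)\\
j\text{ edges to the right}&\theta\z_{j+1,0}&(1-j,-1)&\nu\theta\z_{j,1}&(-j,0)
\end{array}
\]
Hence
$\mathbb E[x^{-X_1}y^{-Y_1}]=\theta\frac yx\big(F(x)+G(y)\big)+\nu\theta\big(F(y)+G(x)\big)$.
From \eqref{eq:FG} and $s^3\sim\frac32(1-x)$ we read $F(1)+G(1)=\frac35\sqrt7$,
$F'(1)=-\frac9{20}$ and $G'(1)=\frac3{20}$. Differentiating at $x=y=1$ gives
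\[
\mathbb E[X_1]=\mathbb E[Y_1]=\tfrac3{10}(1+\sqrt7)\,\theta=\tfrac1{4\sqrt7}>0 .
\]
So $X_n$ and $Y_n$ tend to $+\infty$ almost surely.

\emph{The two sides.} Starting from $\rho_n$, number the $\ominus$ frontier edges
$Y_n,Y_n-1,\dots$ and the $\oplus$ frontier edges $X_n,X_n-1,\dots$. An edge keeps its number
while it is on the frontier. Step $n+1$ removes no $\ominus$ edge with number below
$Y_n\wedge Y_{n+1}$, and no $\oplus$ edge with number below $X_n\wedge X_{n+1}$. On each side,
every number is therefore eventually carried by a fixed edge.

Let $\umap_n$ be the unexplored map, rooted at the left end of the $\ominus$ edge numbered
$\min_{i\le n}Y_i-1$. This root is eventually a fixed boundary vertex. As $\tmap$ is locally
finite and the $\umap_n$ decrease, every ball of $\umap_n$ is eventually constant. So $\umap_n$
converges almost surely to a submap $\umap^\ominus$ of $\tmap$, bounded by the $\ominus$ edges
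that stay on the frontier forever. On the other hand, given the first $n$ steps, $\umap_n$ has
law $\PP_\infty^{(j)}$ with $j=Y_n-\min_{i\le n}Y_i+2$, which tends to infinity. By
\eqref{eq:shift}, $\umap^\ominus$ has law $\PP_0$. In the same way, the $\oplus$ edges that stay
forever bound a submap $\umap^\oplus$, whose law is $\PP_0$ reflected and with the spins
exchanged.

\emph{Joining the two sides.} Let $n_0$ be the last time at which $Y_n\le0$. Step $n_0+1$
reveals a $\ominus$ triangle, and all the edges peeled after it have positive numbers. A
$\ominus$ edge that has a positive number after time $n_0$ is a side of a $\ominus$ triangle
revealed after time $n_0$. Hence the $\ominus$ triangles revealed after time $n_0$ form an
infinite edge-connected set $\mathcal T$, and every $\oplus$ triangle revealed after time $n_0$
shares an edge with $\mathcal T$.

Fix an interval $I$. By the case of $\PP_0$, the map $\umap^\ominus$ has $\ominus$ arches
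spanning arbitrarily long intervals. A long one joins an outer face of $\tmap$ on the left of
$I$ to $\mathcal T$. Likewise, a long $\oplus$ arch of $\umap^\oplus$ joins an outer face on the
right of $I$ to a $\oplus$ triangle revealed after time $n_0$. Connecting the two through
$\mathcal T$ gives a good arch spanning $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
The conclusion of Proposition~\ref{prop:arch} is unaffected by changing finitely many boundary
spins. By Proposition~\ref{prop:limit}(iii), it holds under every $\PP_\omega$. By
Proposition~\ref{prop:limit}(ii), it then holds in each unexplored map of the peeling around the
origin. This peeling exhausts $\tmap$. So almost surely, every finite set of faces is enclosed
by a good arch whose feet are as far from $\rho$ as we wish.

An arch encloses finitely many faces, and an enclosed face shares no vertex with a face outside
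the arch. An infinite cluster of either kind therefore contains a face of any arch that encloses
one of its faces. If the arch is good, the cluster also contains a foot of the arch. Under
$\PP_p$, good arches have spin $\ominus$ and join the two infinite $\ominus$ arcs of the
boundary. The cluster of these arcs is thus the only infinite one, which proves (2). Under
$\PP_\infty$, the only infinite clusters are those of the two half-lines.

It remains to consider the strip. An edge-connected cluster cannot cross an interface. So the
strip contains no face of the edge-connected clusters of the half-lines, and it is made of
finite ones. By $(*)$ and K\H{o}nig's lemma applied to $\mathcal T$, there is an infinite simple
edge-connected path of $\ominus$ faces that starts from an outer face on the left of $\rho$ and
otherwise uses internal faces. By the symmetry of $\PP_\infty$, there is a similar path of
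$\oplus$ faces on the right of $\rho$. No interface crosses either path. The strip therefore
lies between them, and it can meet the boundary only between their two starting points.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB25} M.~Albenque and J.~Bouttier. The slice decomposition of planar hypermaps.
arXiv:2509.06850.
\bibitem{AMS21} M.~Albenque, L.~M\'enard and G.~Schaeffer. Local convergence of large random
triangulations coupled with an Ising model. \emph{Trans. Amer. Math. Soc.} 374 (2021).
\bibitem{A03} O.~Angel. Growth and percolation on the uniform infinite planar triangulation.
\emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{A05} O.~Angel. Scaling of percolation on infinite planar maps, I. arXiv:math/0501006.
\bibitem{BBM11} O.~Bernardi and M.~Bousquet-M\'elou. Counting colored planar maps: algebraicity
results. \emph{J. Combin. Theory Ser. B} 101 (2011).
\bibitem{BK87} D.~V.~Boulatov and V.~A.~Kazakov. The Ising model on a random planar lattice: the
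structure of the phase transition and the exact critical exponents. \emph{Phys. Lett. B} 186
(1987).
\bibitem{BEL26} J.~Bouttier, B.~Eynard and T.~Lejeune. Enumeration of plane hypermaps with a
mixed boundary I. arXiv:2608.19947.
\bibitem{CT20} L.~Chen and J.~Turunen. Critical Ising model on random triangulations of the disk:
enumeration and local limits. \emph{Comm. Math. Phys.} 374 (2020). arXiv:1806.06668.
\bibitem{CT23} L.~Chen and J.~Turunen. Ising model on random triangulations of the disk: phase
transition. \emph{Comm. Math. Phys.} 397 (2023). arXiv:2003.09343.
\bibitem{E16} B.~Eynard. \emph{Counting Surfaces}. Birkh\"auser, 2016.
\bibitem{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University
Press, 2009.
\bibitem{T20} J.~Turunen. Interfaces in the vertex-decorated Ising model on random triangulations
of the disk. arXiv:2003.11012.
\bibitem{V16} D.-V.~Voiculescu. Free probability for pairs of faces II: 2-variables bi-free
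partial $R$-transform and systems with rank $\le1$ commutation. \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 52 (2016).
\end{thebibliography}

\end{document}
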